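\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\DeclareMathOperator{\ex}{ex}
\newcommand{\prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\expec}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eu}{\mathrm{e}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{problem}[thm]{Problem}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{Subgraphs of logarithmic girth in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ex(G,g)$ be the maximum number of edges in a subgraph of $G$ without
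cycles of length at most $g$. We determine $\ex(G(n,p),g)$ asymptotically when
$g$ has order $\log n$ and $\log^3n\le np\le n^{o(1)}$. The answer is given by
an extremal problem for the non-backtracking spectral radius; for
$g=\lfloor\log_{k-1}n\rfloor$ it equals $(k/2+o(1))n$. Thus the
Erd\H{o}s--Sachs bound, which algebraic constructions beat in the complete
graph, is the truth inside a sparse random graph. The result extends to a wide
range of $g$. In particular, if $g/\log n\to\infty$, then
$\ex(G(n,p),g)=n+(1+o(1))\frac{n\log_2n}{3g}$ as long as $np\ge\log^3n$ and
$\log(np)=o(\log^2n/g)$. The last condition is best possible: once
$\log(np)\ge6\log^2n/g$, the second order term is that of the complete graph.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Background and motivation}

In one of the first applications of the probabilistic method,
Erd\H{o}s~\cite{Erdos} obtained graphs with many edges and no short cycles by
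deleting edges from a random graph. It is natural to ask how much can be
achieved in this way if the edges to be deleted are chosen optimally. For a
graph $G$ and an integer $g$, denote by $\ex(G,g)$ the maximum number of edges
in a subgraph of $G$ whose \emph{girth} is larger than $g$, that is, which has
no cycle of length at most $g$. We are interested in the value that $\ex(G,g)$
takes \emph{with high probability} (whp) when $G$ is the binomial random graph
$G(n,p)$.

The case $p=1$ is the classical girth problem. For graphs with linearly many
edges, the relevant girth is logarithmic. The basic lower bound is due to
Erd\H{o}s and Sachs, and the upper bound is the Moore bound, extended to
irregular graphs by Alon, Hoory, and Linial.

\begin{thm}[\cite{AHL,ErdosSachs}]\label{thm:classical}
Let $k\ge3$ be a fixed integer. The largest girth of a graph with $n$ vertices
and at least $kn/2$ edges lies between $(1-o(1))\log_{k-1}n$ and
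$(2+o(1))\log_{k-1}n$.
\end{thm}

The correct constant is not known for any $k$, but the lower bound is not
sharp. Algebraic constructions reach the constant $4/3$ for
$k=3$~\cite{BiggsHoare,Weiss} and for infinitely many other degrees~\cite{LPS},
and larger constants have been obtained recently~\cite{above43}. As Linial and
Simkin~\cite{LinialSimkin} point out, combinatorial and probabilistic
constructions have not passed the constant $1$.

For $p<1$, the problem has been studied for \emph{fixed} $g$. The work of
F\"uredi~\cite{Furedi}, of Kohayakawa, Kreuter, and Steger~\cite{KKS}, and of
Morris and Saxton~\cite{MorrisSaxton} shows that there is a long range of $p$
in which additional random edges are of almost no use (see
also~\cite{SpiroVerstraete}).

\begin{thm}[\cite{Furedi,KKS,MorrisSaxton}]\label{thm:fixed}
Let $k\ge2$ be fixed. If $n^{1/(2k-1)}\le np\le n^{k/(2k-1)}$, then whp
\[
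  \ex(G(n,p),2k)=n^{1+1/(2k-1)+o(1)}.
\]
\end{thm}

The estimates behind Theorem~\ref{thm:fixed} lose constant or logarithmic
factors that depend on $k$. For logarithmic girth, the whole gap in
Theorem~\ref{thm:classical} amounts to a constant factor in the number of
edges, so no such loss can be afforded.

\begin{question}\label{question:main}
What is the asymptotic value of $\ex(G(n,p),g)$ when $g$ has order $\log n$? In
particular, does a sparse random graph have a subgraph that beats the
Erd\H{o}s--Sachs bound?
\end{question}

\subsection{Main results}

We answer Question~\ref{question:main} for $\log^3n\le np\le n^{o(1)}$. The
answer is expressed in terms of \emph{non-backtracking} walks, which never
traverse an edge twice in succession. For a graph $B$, let $\lambda(B)$ be the
exponential growth rate of the number of such walks (see
Section~\ref{sec:walks}). For $\rho>1$, set
\begin{equation}\label{eq:xi}
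  \xi(\rho):=\sup\left\{\frac{e(B)}{v(B)}\;\middle|\;
  B\text{ is a finite graph with }\lambda(B)\le\rho\right\}.
\end{equation}
Girth plays no role in this definition. The function $\xi$ is continuous, and
for all integers $k\ge3$ and $\ell\ge1$ it satisfies $\xi(k-1)=k/2$ and
$\xi(2^{1/\ell})=3\ell/(3\ell-1)$ (Lemma~\ref{lem:xi}).

Our first main result determines by how much $\ex(G(n,p),g)$ exceeds $n$.

\begin{thm}\label{main1}
Let $g=g(n)$ and $p=p(n)$ satisfy
\begin{equation}\label{eq:range}
  np\ge\max\{\log^3n,\,n^{1/g}\}
  \qquad\text{and}\qquad
  \log(np)=o\left(\min\left\{g,\frac{\log^2n}{g}\right\}\right).
\end{equation}
Then whp
\[
  \ex(G(n,p),g)=n+(1+o(1))\bigl(\xi(n^{1/g})-1\bigr)n.
\]
In particular, whp
\[
  \ex(G(n,p),g)=
  \begin{cases}
    \left(\frac12+o(1)\right)n^{1+1/g} & \text{if } g=o(\log n),\\[2pt]
    \left(\frac k2+o(1)\right)n & \text{if } g=(1+o(1))\log_{k-1}n
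      \text{ for a fixed integer }k\ge3,\\[2pt]
    n+(1+o(1))\frac{n\log_2n}{3g} & \text{if } g/\log n\to\infty.
  \end{cases}
\]
\end{thm}

For $g=\Theta(\log n)$, condition~\eqref{eq:range} says that
$\log^3n\le np\le n^{o(1)}$. More generally, it is satisfied for some $p$
whenever $g=\omega(\sqrt{\log n})$ and $g=o(\log^2n/\log\log n)$. Throughout
this range, the asymptotic value does not depend on $p$.

Our second main result concerns larger $p$. For superlogarithmic girth, the
random graph behaves like the complete graph $K_n$ soon after the second
condition in~\eqref{eq:range} fails.

\begin{thm}\label{main2}
Suppose that $g/\log n\to\infty$ and $g=o(n)$. If $np\ge\log^3n$ and
$\log(np)\ge6\log^2n/g$, then whp
\[
  \ex(G(n,p),g)=n+(1+o(1))\bigl(\ex(K_n,g)-n\bigr).
\]
\end{thm}

The two regimes are indeed different. The cubic graphs
of~\cite{BiggsHoare,Weiss} are indexed by the primes in fixed residue classes,
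so that one can always find one whose order is $n^{1-o(1)}$ and $o(n/g)$,
provided that $g=n^{o(1)}$. If also $g/\log n\to\infty$, then subdividing
disjoint copies of it gives
$\ex(K_n,g)-n\ge(\frac43-o(1))\frac{n\log_2n}{3g}$. Hence, for
$g=\omega(\log n)$ and $g=o(\log^2n/\log\log n)$, Theorems~\ref{main1}
and~\ref{main2} exhibit a transition at $\log(np)=\Theta(\log^2n/g)$.

The upper bound in Theorem~\ref{main1} does not need independent edges. It is a
special case of our third main result.

\begin{thm}\label{main3}
Let $g=g(n)$ and $\Delta=\Delta(n)\ge\log^2n$ satisfy
$\log\Delta=o(\min\{g,\log^2n/g\})$. Let $G$ be a random graph on
$[n]=\{1,\dots,n\}$ whose maximum degree is whp at most $\Delta$ and for which
\begin{equation}\label{eq:spread}
  \prob{F\subseteq G}\le(\Delta/n)^{e(F)}
  \qquad\text{for every graph $F$ on $[n]$.}
\end{equation}
Then whp $\ex(G,g)\le n+(1+o(1))(\xi(n^{1/g})-1)n$.
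\end{thm}

Finally, we apply Theorem~\ref{main3} to the uniformly random $d$-regular graph
$G_{n,d}$.

\begin{thm}\label{main4}
Fix integers $d\ge k\ge3$ and a real number $c>1$, and let $n$ be even. Then
whp
\begin{enumerate}
\item\label{reg:exact}
  $\ex(G_{n,d},\lfloor\log_{k-1}n\rfloor)=\left(\frac k2+o(1)\right)n$;
\item\label{reg:upper}
  $\ex(G_{n,d},\lfloor c\log_{d-1}n\rfloor)\le
  \left(1+(d-1)^{1/c}+o(1)\right)\frac n2$.
\end{enumerate}
\end{thm}

Thus deleting $o(n)$ edges suffices to raise the girth of $G_{n,d}$ above
$\log_{d-1}n$, whereas a linear number of deletions is needed to raise it above
$c\log_{d-1}n$.

\subsection{Proof techniques and outline}

The lower bounds come from random lifts of a graph $B$ that is almost optimal
in~\eqref{eq:xi}. For Theorem~\ref{main2}, we modify the kernel of an extremal
graph until the graph has maximum degree three, and then embed it in $G(n,p)$.

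The main work is the upper bound. We build graphs of large girth by adding one
small matching at a time, and we prove that there are few choices for the next
matching once the number of edges exceeds $\xi(n^{1/g})n$ by a small margin.
This combines three arguments. The minimax theorem yields a random walk that has
large entropy and uses no edge too often. An $\ell^2$-estimate for paths in a
tree, in the spirit of Haagerup's inequality~\cite{Haagerup}, then shows that
many pairs of candidate edges would close a short cycle together. The container
algorithm of Kleitman and Winston~\cite{KleitmanWinston} turns this into a bound
on the number of matchings. Our counting errors are polynomial in $\Delta$ per
edge, while the gain per edge is exponential in $g$. This is why the leading
constant is not affected.

Section~\ref{sec:prelim} collects definitions and known results. In
Section~\ref{sec:strategy} we state the counting result and the facts needed for
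the lower bounds, and in Section~\ref{sec:fans} the lemmas behind the counting
result. The main theorems are proved in Section~\ref{sec:main} and all auxiliary
results in Section~\ref{sec:aux}. Section~\ref{sec:discussion} lists what
remains open.

\subsection{Related work}

The Tur\'an problem for a fixed even cycle in $G(n,p)$ was studied by Haxell,
Kohayakawa, and {\L}uczak~\cite{HKL} and in~\cite{Furedi,KKS,MorrisSaxton}.
Spiro and Verstra\"ete~\cite{SpiroVerstraete} treat hypergraphs of fixed girth.
From these papers we take the general plan of counting graphs without short
cycles and applying the first moment method. Krivelevich, Kronenberg, and
Mond~\cite{KKM} determined the Tur\'an number in $G(n,p)$ of a single cycle whose
length is at least a large multiple of $\log n$. Their estimates are accurate up
to a small fraction of all edges, which exceeds the quantity studied here.

Linial and Simkin~\cite{LinialSimkin} constructed $k$-regular graphs of girth
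$c\log_{k-1}n$, for every $c<1$, by a random greedy algorithm. The girth of
graphs with $n+o(n)$ edges was studied by Bollob\'as and
Szemer\'edi~\cite{BollobasSzemeredi}. For $g=n^{o(1)}$, their bound on
$\ex(K_n,g)-n$ is asymptotically twice the second order term in the last case of
Theorem~\ref{main1}. The idea of handling irregular graphs through the entropy of
a stationary non-backtracking walk is from~\cite{AHL}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

All graphs are finite and simple, and $v(B)$ and $e(B)$ are the numbers of
vertices and edges of $B$. The length of a walk is its number of edges. The
vertices of a path $P$ of length $r$ are $P_0,\dots,P_r$. Logarithms without a
base are natural, and $\Ent$ denotes entropy. An event holds whp if its
probability tends to one as $n\to\infty$. We assume throughout that $n$ is
sufficiently large.

\subsection{Core, kernel, and lifts}

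The \emph{excess} of $B$ is $e(B)-v(B)$. The \emph{core} of $B$ is obtained by
repeatedly deleting vertices of degree at most one. If the excess is positive,
then passing to the core decreases neither the excess nor the ratio
$e(B)/v(B)$. A graph of minimum degree at least two in which no component is a
cycle is a subdivision of a multigraph of minimum degree at least three, its
\emph{kernel}. We call the subdivided edges of the kernel \emph{threads}.

A subgraph of a connected graph $G$ on $[n]$ can be made connected and spanning
by adding edges of $G$ that create no cycles. Therefore
\begin{equation}\label{eq:bridges}
  \ex(G,g)-n\ge e(F)-v(F)
\end{equation}
for every non-empty subgraph $F$ of $G$ with girth larger than $g$.

An \emph{$N$-lift} of $B$ is obtained by replacing each vertex by $N$ vertices
and each edge by a perfect matching between the corresponding sets. In a
\emph{random} $N$-lift, these matchings are uniform and independent. We shall use
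the standard fact that every graph has lifts of arbitrarily large girth.

\subsection{Non-backtracking walks}\label{sec:walks}

The \emph{non-backtracking matrix} of $B$ is indexed by the $2e(B)$ directed
edges. Its entry at $(uv,vw)$ is one if $w\ne u$, and all other entries are
zero. We denote its spectral radius by $\lambda(B)$, with $\lambda(B)=0$ if $B$
has no edges.

\begin{lem}[\cite{AHL}]\label{lem:AHL}
If $B$ has minimum degree at least two, then for each $j\ge1$ it has at least
$2e(B)\Lambda^{j-1}$ non-backtracking walks of length $j$, where
$\Lambda=\prod_u(d(u)-1)^{d(u)/(2e(B))}$. In particular,
$\lambda(B)\ge\Lambda$.
\end{lem}

The function $x\log_2(x-1)$ is convex on $[2,\infty)$, and hence at least
$3(x-2)$ for all integers $x\ge2$. Thus
\begin{equation}\label{eq:Lambda}
  \Lambda\ge\frac{2e(B)}{v(B)}-1
  \qquad\text{and}\qquad
  \log_2\Lambda\ge3\left(1-\frac{v(B)}{e(B)}\right).
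\end{equation}

The next lemma describes the Markov chain of maximal entropy on an irreducible
block of the non-backtracking matrix with spectral radius $\lambda(B)$.

\begin{lem}[\cite{Parry}]\label{lem:Parry}
If $\lambda(B)>0$, then there is a stationary Markov chain
$(e_i)_{i\in\mathbb Z}$ on the directed edges of $B$ whose trajectories are
non-backtracking walks and for which $\Ent(e_1\mid e_0)=\log\lambda(B)$.
\end{lem}

\subsection{Useful facts on random graphs}\label{sec:facts}

If $np\ge\log^3n$, then whp $G(n,p)$ is connected and has maximum degree at most
$2np$. The binomial random bipartite graph with two classes of size $N$ has a
perfect matching with probability $1-O(1/N)$ if $Np\ge3\log N$
(see~\cite{JLR}).

For fixed $d$, the graph $G_{n,d}$ is the pairing model conditioned on being
simple, an event whose probability is bounded away from zero. For fixed
$d>k\ge3$ and even $n$, it is contiguous to the union of independent copies of
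$G_{n,k}$ and $G_{n,d-k}$ conditioned on being edge-disjoint. The probability of
this condition is also bounded away from zero (see~\cite{Wormald}).

We also need the theorem of Frankston, Kahn, Narayanan, and Park.

\begin{thm}[\cite{FKNP}]\label{thm:FKNP}
There is a constant $C$ with the following property. Let $X$ be a random graph on
$[n]$ such that $\prob{S\subseteq X}\le q^{e(S)}$ for every graph $S$. If
$p\ge Cq\log n$, then whp $G(n,p)$ contains a graph from the support of $X$.
\end{thm}

\section{Proof strategy}\label{sec:strategy}

All results of this section are proved in Section~\ref{sec:aux}.

\subsection{Density and growth}

We begin with the properties of the function defined in~\eqref{eq:xi}.

\begin{lem}\label{lem:xi}
The following hold for $\rho>1$.
\begin{enumerate}
\item\label{xi:values}
  We have $\xi(\rho)\le(\rho+1)/2$, with equality if $\rho$ is an integer.
  Furthermore, $\xi(2^{1/\ell})=3\ell/(3\ell-1)$ for every integer $\ell\ge1$.
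\item\label{xi:asymptotics}
  We have $\xi(\rho)\sim\rho/2$ as $\rho\to\infty$ and
  $\xi(\rho)-1\sim\frac13\log_2\rho$ as $\rho\to1$. Moreover,
  $\xi(\rho)\min\{1,\log\rho\}\le6(\xi(\rho)-1)$.
\item\label{xi:monotone}
  The function $\xi(\rho)$ is non-decreasing and $\xi(\rho)/\rho$ is
  non-increasing. In particular, $\xi$ is continuous.
\end{enumerate}
\end{lem}

For Theorem~\ref{main2}, a crude form of the Moore bound is enough.

\begin{lem}\label{lem:Moore}
Let $g\ge9$ and $\beta=(\log_2n)/g$. Every graph $F$ with at most $n$ vertices
and girth larger than $g$ satisfies $v(F)\ge(1-\beta)e(F)$.
\end{lem}

\subsection{Construction}

A graph with few non-backtracking walks has lifts with few short cycles, and such
lifts can be found in $G(n,p)$.

\begin{lem}\label{lem:lift}
Fix $\delta\in(0,1)$, and let $np\ge\log^3n$ and $g\le\log^2n$. If $B=B(n)$
satisfies $v(B),e(B)=O(\log n)$ and $\lambda(B)^g\le n^{1-\delta}$, then whp
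\[
  \ex(G(n,p),g)-n\ge\bigl(e(B)-v(B)\bigr)
  \left\lfloor\frac n{v(B)}\right\rfloor-n^{1-\delta/2}.
\]
\end{lem}

\subsection{Decomposition and counting}\label{sec:counting}

Suppose that
\begin{equation}\label{eq:parameters}
  \log^2n\le\Delta\le n^{1/20},\qquad 6\le g\le\Delta,\qquad \rho>1,
\end{equation}
and set
\[
  r:=\left\lfloor\frac{g-2}4\right\rfloor
  \qquad\text{and}\qquad
  s:=\left\lfloor\frac n{\Delta^{10}}\right\rfloor.
\]
Denote by $\cG(m)$ the class of graphs on $[n]$ with $m$ edges, maximum degree at
most $\Delta$, and girth larger than $g$. We shall split each graph in $\cG(m)$
into a matching with $s$ edges and a graph in $\cG(m-s)$. Without the girth
condition, there would be roughly $n^s$ ways to add the matching. The following
bound is much smaller when $\rho^g$ is much larger than $n$.

\begin{prop}\label{prop:count}
Suppose that~\eqref{eq:parameters} holds and that
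\begin{equation}\label{eq:dense}
  m\ge\left(\xi(\rho)+\frac1\Delta\right)n.
\end{equation}
Then
\[
  |\cG(m)|\le|\cG(m-s)|\cdot
  \left(\Delta^{160}\max\{1,n^2\rho^{-g}\}\right)^s.
\]
\end{prop}

\section{Walks, fans, and close pairs}\label{sec:fans}

In this section we keep the notation of Section~\ref{sec:counting} and
assume~\eqref{eq:parameters}. The proofs are again given in
Section~\ref{sec:aux}.

\subsection{Walks}

A graph that satisfies~\eqref{eq:dense} has spectral radius larger than $\rho$,
but the chain from Lemma~\ref{lem:Parry} may live on very few edges. The term
$1/\Delta$ in~\eqref{eq:dense} allows us to spread it out.

\begin{lem}\label{lem:walk}
Suppose that~\eqref{eq:dense} holds and $G\in\cG(m)$. Then $\rho<\Delta$, and
there is a random non-backtracking walk $(e_{-r},\dots,e_r)$ in $G$ such that
\begin{enumerate}
\item\label{walk:load}
  for each $i$ and each edge $f$, the probability that $e_i$ is an orientation of
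  $f$ is at most $\Delta/n$;
\item\label{walk:entropy}
  both $\Ent(e_{-r},\dots,e_{-1}\mid e_0)$ and $\Ent(e_1,\dots,e_r\mid e_0)$ are
  at least $r\log\rho$.
\end{enumerate}
\end{lem}

\subsection{Fans}

The middle edges of these walks will form the matching. The two halves of the
walks will provide many paths at each of its end vertices, in the following
sense.

\begin{definition}
Let $F$ be a graph, $A\subseteq V(F)$, and $b>0$. A \emph{$b$-fan at $A$} in $F$
assigns a weight $W(P)\ge0$ to each path $P$ in $F$ of length $r$ with
$P_0\in A$, so that
\begin{itemize}
\item[(F1)] $W(P)\le1/b$ for every $P$;
\item[(F2)] $\Delta^{-10}\le\sum_{P\colon P_0=a}W(P)\le1$ for every $a\in A$;
\item[(F3)] $\sum_{P\colon P_i=u}W(P)\le\Delta^{10}$ for every vertex $u$ and
  every $0\le i\le r$.
\end{itemize}
\end{definition}

\begin{lem}\label{lem:matching}
Suppose that~\eqref{eq:dense} holds and $G\in\cG(m)$. Then there are disjoint sets
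$A_1,A_2$ of $s$ vertices each, a perfect matching $M\subseteq E(G)$ between them,
and numbers $b_1,b_2>0$ with $b_1b_2\ge\eu^{-5}\rho^{2r}$, such that the graph
$G-M$ obtained by deleting the edges of $M$ has a $b_1$-fan at $A_1$ and a
$b_2$-fan at $A_2$.
\end{lem}

\subsection{Close pairs}

Call two (possibly equal) elements $(a_1,a_2)$ and $(a_1',a_2')$ of
$A_1\times A_2$ \emph{close} in $F$ if $a_k$ and $a_k'$ have distance at most $2r$
in $F$ for both $k=1$ and $k=2$. Adding two distinct close pairs to $F$ as new
edges creates a cycle of length at most $4r+2\le g$. Hence no two distinct edges
of the matching in Lemma~\ref{lem:matching} are close in $G-M$. On the other hand,
every large set of candidate edges contains many close pairs.

\begin{lem}\label{lem:close}
Let $F$ be a graph on $[n]$ with girth larger than $g$ that has a $b_1$-fan at
$A_1$ and a $b_2$-fan at $A_2$. Then for every $H\subseteq A_1\times A_2$, the
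number of ordered pairs of close elements of $H$ is at least
\[
  \frac{(b_1b_2)^2}{\Delta^{102}n^4}\,|H|^3.
\]
\end{lem}

\section{Proofs of main results}\label{sec:main}

\subsection{Proof of Theorem~\ref{main3}}

The assumptions imply $\Delta=n^{o(1)}$, $g\to\infty$, and $g=o(\log^2n)$. Fix
$\delta\in(0,1)$ and set
\[
  x:=\xi(n^{1/g})\ge1,\qquad
  \gamma:=\delta\min\left\{1,\frac{\log n}g\right\},\qquad
  \rho:=\eu^\gamma n^{1/g}.
\]
Then~\eqref{eq:parameters} holds and $\log\Delta=o(\gamma^2g)$. As
$\gamma\ge\delta/\log n$, we also have $1/\Delta\le\gamma$ and $s+1\le\gamma n$. By
Lemma~\ref{lem:xi}\ref{xi:monotone},
$\xi(\rho)\le\eu^\gamma x\le(1+2\gamma)x$. Therefore~\eqref{eq:dense} holds for
all $m\ge m_0:=\lceil(1+3\gamma)xn\rceil$.

Let $t$ be the smallest multiple of $s$ with $t\ge\gamma xn$, and put $m:=m_0+t$.
Then $m\le(1+5\gamma)xn$. Observe that $n^2\rho^{-g}=n\eu^{-\gamma g}\ge1$, and
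that $|\cG(m_0)|\le(\eu n^2/(2m_0))^{m_0}\le(2n)^{m_0}$. Applying
Proposition~\ref{prop:count} exactly $t/s$ times, we obtain
\[
  |\cG(m)|\le(2n)^{m_0}\left(\Delta^{160}n\eu^{-\gamma g}\right)^t.
\]
By~\eqref{eq:spread}, the expected number of graphs from $\cG(m)$ contained in $G$
is thus at most
\[
  (2\Delta)^{m_0}\left(\Delta^{161}\eu^{-\gamma g}\right)^t
  \le\exp\Bigl(xn\bigl(O(\log\Delta)-\gamma^2g\bigr)\Bigr)=o(1).
\]
If $G$ has maximum degree at most $\Delta$ and $\ex(G,g)\ge m$, then $G$ contains
such a graph. Hence whp $\ex(G,g)<(1+5\gamma)xn$. Finally,
$\gamma x\le6\delta(x-1)$ by Lemma~\ref{lem:xi}\ref{xi:asymptotics}, so whp
\[
  \ex(G,g)-n\le(1+30\delta)(x-1)n.
\]
As $\delta$ was arbitrary, the theorem follows.\qed

\subsection{Proof of Theorem~\ref{main1}}

The upper bound is Theorem~\ref{main3} with $\Delta=2np$. For the lower bound, we
may pass to a subsequence and assume that $n^{1/g}$ tends to some
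$\rho_*\in[1,\infty]$. Recall that $g\to\infty$ and $g=o(\log^2n)$
by~\eqref{eq:range}. Fix a small $\delta>0$.

Suppose first that $\rho_*=\infty$. By~\eqref{eq:range}, we may assume that
$G(n,p)$ contains $G(n,p')$, where $np'=(1-\delta)n^{1/g}$. The expected number of
cycles of length at most $g$ in $G(n,p')$ is at most
\[
  \sum_{j\le g}(np')^j\le2(1-\delta)^gn=o(n).
\]
Deleting an edge from each of them whp leaves $(1-\delta-o(1))n^{1+1/g}/2$ edges.

Suppose next that $1<\rho_*<\infty$. Choose a fixed graph $B$ with
$\lambda(B)\le\rho_*^{1-2\delta}$ and
$e(B)/v(B)\ge\xi(\rho_*^{1-2\delta})-\delta$. Then $\lambda(B)^g\le n^{1-\delta}$,
and Lemma~\ref{lem:lift} shows that whp
\[
  \ex(G(n,p),g)\ge\bigl(\xi(\rho_*^{1-2\delta})-\delta-o(1)\bigr)n.
\]

Finally, suppose that $\rho_*=1$. Put
$\ell:=\lceil g/((1-\delta)\log_2n)\rceil$, so that $\ell\to\infty$ and
$\ell=o(\log n)$. Let $B$ be the graph with kernel $K_4$ in which every thread has
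length $\ell$. It has $6\ell$ edges and $6\ell-2$ vertices, and
$\lambda(B)^g=2^{g/\ell}\le n^{1-\delta}$. By Lemma~\ref{lem:lift}, whp
\[
  \ex(G(n,p),g)-n\ge(1-o(1))\frac n{3\ell}
  =(1-\delta-o(1))\frac{n\log_2n}{3g}.
\]

In each case, we let $\delta\to0$ and use Lemma~\ref{lem:xi} to obtain the
required lower bound. The same lemma gives the three explicit formulas.\qed

\subsection{Proof of Theorem~\ref{main2}}

Only the lower bound needs a proof. Let $t:=\ex(K_n,g)-n$. Joining disjoint cycles
of length $g+1$ by bridges shows that $t\ge\lfloor n/(g+1)\rfloor-1$, so
$t\to\infty$. Fix $\delta\in(0,1)$. We first construct a graph $F$ with at most $n$
vertices, maximum degree at most three, girth larger than $g$, and excess at least
$(1-\delta)t-1$.

Take the core of an extremal graph and discard all components that are cycles. The
resulting graph has excess $t'\ge t$, and $t'=o(n)$ by Lemma~\ref{lem:Moore}.
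Replace each vertex of degree $d>3$ by a path on $d-2$ vertices, distributing its
edges so that all new vertices have degree three. This preserves the excess, does
not decrease the girth, and adds at most $2t'$ vertices. The kernel is now cubic,
with $2t'$ vertices and $3t'$ edges. If the graph has more than $n$ vertices,
delete the edges and inner vertices of the $\lceil\delta t'\rceil$ longest threads.
This removes at least $\frac\delta3(n-2t')\ge2t'$ vertices and lowers the excess by
$\lceil\delta t'\rceil$. In either case we have found $F$.

Let $X$ be the image of $F$ under a uniformly random injection into $[n]$. Let $S$
be a subgraph of $K_n$ with $c$ components and no isolated vertices, and suppose
that $\prob{S\subseteq X}>0$. Then $S$ has girth larger than $g$. With $\beta$ as
in Lemma~\ref{lem:Moore}, every component $S'$ of $S$ satisfies
$v(S')-1\ge(1-2\beta)e(S')$. Indeed, this is clear for trees, and otherwise it
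follows from Lemma~\ref{lem:Moore} and $\beta e(S')\ge\beta g\ge1$. There are at
most $n^c3^{v(S)-c}$ embeddings of $S$ in $F$. The random injection inverts a given
one with probability $(n-v(S))!/n!\le(\eu/n)^{v(S)}$. Since $v(S)\le2e(S)$ and
$v(S)-c\le e(S)$, we obtain
\[
  \prob{S\subseteq X}\le(3\eu^2)^{e(S)}n^{c-v(S)}
  \le\left(23n^{2\beta-1}\right)^{e(S)}.
\]
Our assumptions on $p$ give $\sqrt{np}\ge23C\log n$ and, because $6>4/\log2$, also
$\sqrt{np}\ge n^{2\beta}$. By Theorem~\ref{thm:FKNP}, whp $G(n,p)$ contains a copy
of $F$. As $G(n,p)$ is whp connected, \eqref{eq:bridges} completes the proof.\qed

\subsection{Proof of Theorem~\ref{main4}}

In the pairing model, a given graph with $j\le dn/2$ edges appears with probability
at most $d^{2j}/\prod_{i=1}^j(dn-2i+1)$. The geometric mean of the factors in the
denominator is smallest for $j=dn/2$, when it is at least $dn/3$. The probability
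is therefore at most $(3d/n)^j$, and $G_{n,d}$ satisfies~\eqref{eq:spread} with
$\Delta=\log^2n$. Now Theorem~\ref{main3} and Lemma~\ref{lem:xi}\ref{xi:values}
give~\ref{reg:upper} and the upper bound in~\ref{reg:exact}.

In the pairing model for degree $k$, the expected number of cycles of length
$j=O(\log n)$ is $(1+o(1))(k-1)^j/(2j)$. Hence whp $G_{n,k}$ has $o(n)$ cycles of
length at most $\log_{k-1}n$, and these can be destroyed by deleting $o(n)$ edges.
This proves the lower bound in~\ref{reg:exact} for $d=k$. For $d>k$, it follows by
the contiguity result from Section~\ref{sec:facts}.\qed

\section{Proofs of auxiliary results}\label{sec:aux}

\subsection{Proof of Lemma~\ref{lem:xi}}

For the upper bounds in~\ref{xi:values}, it suffices to consider graphs $B$ with
positive excess. Applying Lemma~\ref{lem:AHL} and~\eqref{eq:Lambda} to the core of
$B$, we get
\[
  \lambda(B)\ge\frac{2e(B)}{v(B)}-1
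  \qquad\text{and}\qquad
  \log_2\lambda(B)\ge3\left(1-\frac{v(B)}{e(B)}\right).
\]
The first inequality is an equality for the complete graph $K_{\rho+2}$. The second
is an equality for the graph with kernel $K_4$ and threads of length $\ell$, which
has $\Theta(2^{j/\ell})$ non-backtracking walks of length $j$. This
proves~\ref{xi:values}.

The function $\xi$ is non-decreasing by definition, so the asymptotic formulas
in~\ref{xi:asymptotics} follow from~\ref{xi:values}. If $\rho\ge2$, then
$1-1/\xi(\rho)\ge1/3$. If $\rho<2$, then
$\ell:=\lceil1/\log_2\rho\rceil\le2/\log_2\rho$ and
$1-1/\xi(\rho)\ge1/(3\ell)\ge\frac16\log\rho$. This proves~\ref{xi:asymptotics}.

For~\ref{xi:monotone}, let $1<\rho'<\rho$ and let $B$ satisfy $\lambda(B)\le\rho$.
Fix $\varepsilon>0$ and $0<\theta<\rho'/\rho$, and choose $\sigma>\rho$ with
$\theta\sigma<\rho'$. If $L$ is large, then $B$ has at most $\sigma^Lv(B)$
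non-backtracking walks of length $L$, and
$(\theta\sigma)^L(\rho')^{1-L}\le\varepsilon$. Take a lift $\tilde B$ of $B$ with
girth larger than $L$ and keep each of its edges independently with probability
$\theta$. Non-backtracking walks of length $L$ in $\tilde B$ are paths, so the
expected number of those that survive is at most $(\theta\sigma)^Lv(\tilde B)$.

Now delete every edge that has an orientation with which more than $(\rho')^{L-1}$
surviving walks start. In expectation, at most $\varepsilon v(\tilde B)$ edges are
deleted. In the resulting spanning subgraph $B'$, all row sums of the $(L-1)$-th
power of the non-backtracking matrix are at most $(\rho')^{L-1}$. Hence
$\lambda(B')\le\rho'$. Taking the expectation of $e(B')/v(B')$ shows that
$\xi(\rho')\ge\theta e(B)/v(B)-\varepsilon$. Consequently
$\xi(\rho')\ge\frac{\rho'}\rho\xi(\rho)$.\qed

\subsection{Proof of Lemma~\ref{lem:Moore}}

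We may assume that $F$ has positive excess and equals its core. A non-backtracking
walk of length $j:=\lfloor g/2\rfloor$ is determined by its end vertices. Thus
Lemma~\ref{lem:AHL} gives $2e(F)\Lambda^{j-1}\le v(F)^2$, and hence
$\Lambda^{j-1}\le n$. As $j-1\ge g/3$, we have $\log_2\Lambda\le3\beta$, and the
claim follows from~\eqref{eq:Lambda}.\qed

\subsection{Proof of Lemma~\ref{lem:lift}}

Let $N:=\lfloor n/v(B)\rfloor$ and fix disjoint subsets of $[n]$ of size $N$, one
for each vertex of $B$. Since $Np=\Omega(\log^2n)$, whp every edge of $B$
corresponds to a bipartite subgraph of $G(n,p)$ with a perfect matching. Condition
on this event and choose a perfect matching uniformly at random in each of these
subgraphs. By symmetry and independence, their union is a random $N$-lift of $B$.

We count its short cycles as in~\cite{BroderShamir}. Each cycle of length $j\le g$
projects to a closed non-backtracking walk in $B$. The number of these walks is the
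trace of the $j$-th power of the non-backtracking matrix, which is at most
$2e(B)\lambda(B)^j\le2e(B)n^{1-\delta}$. Fix such a walk and one of the $N$ possible
starting vertices, and expose the lifted walk step by step. If its first $j-1$ edges
form a path, then the last edge has not been exposed yet, and it returns to the
starting vertex with probability at most $1/(N-g)\le2/N$.

The expected number of cycles of length at most $g$ is therefore at most
$4ge(B)n^{1-\delta}=o(n^{1-\delta/2})$. We delete one edge from each of them and
apply Markov's inequality and~\eqref{eq:bridges}.\qed

\subsection{Proof of Lemma~\ref{lem:walk}}

For every subgraph $B$ of $G$ with $\lambda(B)>\rho$, fix a chain as in
Lemma~\ref{lem:Parry}. For an edge $f$ of $G$, let $\pi_B(f)$ be the probability
that $e_0$ is an orientation of $f$.

Let $y$ be any probability distribution on $E(G)$. Fewer than $n/\Delta$ edges $f$
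have $y(f)>\Delta/n$. By~\eqref{eq:dense}, the other edges form a spanning subgraph
$B$ with more than $\xi(\rho)n$ edges. Thus $\rho<\lambda(B)<\Delta$, and
\[
  \sum_fy(f)\pi_B(f)\le\frac\Delta n.
\]
By the minimax theorem, there is a random subgraph $B$ with $\lambda(B)>\rho$ such
that $\expec{\pi_B(f)}\le\Delta/n$ for all edges $f$ simultaneously. Choose this $B$
and run its chain. Stationarity gives~\ref{walk:load}. It also shows that, given
$B$, both entropies in~\ref{walk:entropy} are equal to
\[
  \Ent(e_0,\dots,e_r)-\Ent(e_0)=r\log\lambda(B).
\]
Dropping the conditioning on $B$ cannot decrease them.\qed

\subsection{Proof of Lemma~\ref{lem:matching}}

Consider the walk from Lemma~\ref{lem:walk}. It is a path, because $2r+1\le g$. Let
$Y_1$ and $Y_2$ be the two paths of length $r$ that remain when $e_0$ is removed,
starting at the tail and at the head of $e_0$, respectively.

We first choose $b_1$ and $b_2$. For $k=1,2$, let $I_k$ be the random variable that
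takes the value $-\log\prob{Y_k=P\mid e_0=f}$ when $e_0=f$ and $Y_k=P$. Then
$\expec{I_k}\ge r\log\rho$. Put $Q:=\lceil r\log\Delta\rceil$, and note that
$Q+1\le\Delta^2$. Given $e_0$, the path $Y_k$ takes at most $\Delta^r\le\eu^Q$
values. Hence $\prob{I_k>Q+z}\le\eu^{-z}$ for $z\ge0$, and so
$\expec{\max\{I_k-Q,0\}}\le1$. It follows that
$J_k:=\min\{\lfloor I_k\rfloor,Q\}$ has expectation at least $r\log\rho-2$. As
$0\le J_1+J_2\le2Q$, we deduce that
\[
  \prob{J_1+J_2\ge2r\log\rho-5}\ge\frac1{2Q}.
\]
Thus there are integers $j_1,j_2$ with $j_1+j_2\ge2r\log\rho-5$ for which the event
$\cE:=\{J_1=j_1,\,J_2=j_2\}$ has probability at least
$1/(2Q(Q+1)^2)\ge2\Delta^{-7}$. Set $b_k:=\eu^{j_k}$.

Next we define the weights. Call a directed edge $f$ \emph{good} if
$\prob{\cE,\,e_0=f}\ge\Delta^{-8}/n$. There are at most $\Delta n$ directed edges,
so the good ones contribute at least $\Delta^{-7}$ to $\prob{\cE}$. By
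Lemma~\ref{lem:walk}\ref{walk:load}, there are at least $n\Delta^{-8}$ good edges,
and each of them satisfies $\prob{\cE\mid e_0=f}\ge\Delta^{-9}$. For good $f$, put
\[
  W_{f,k}(P):=\prob{\cE,\,Y_k=P\mid e_0=f}.
\]
Since $I_k\ge j_k$ on $\cE$, we have
\begin{equation}\label{eq:weights}
  W_{f,k}(P)\le\frac1{b_k}
  \qquad\text{and}\qquad
  \Delta^{-9}\le\sum_PW_{f,k}(P)\le1.
\end{equation}
The vertex $(Y_k)_i$ is an end of $e_{-i}$ if $k=1$, and of $e_i$ if $k=2$. By
Lemma~\ref{lem:walk}\ref{walk:load}, it equals a given vertex $u$ with probability
at most $\Delta^2/n$. As $\prob{e_0=f}\ge\Delta^{-8}/n$ for good $f$, this yields
\begin{equation}\label{eq:load}
  \sum_{f\text{ good}}\;\sum_{P\colon P_i=u}W_{f,k}(P)\le\Delta^{10}.
\end{equation}

It remains to choose the matching. Mark each good directed edge independently with
probability $q:=1/(12\Delta)$. A path is \emph{blocked} if some orientation of one
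of its edges is marked. Call a marked edge $f$ \emph{successful} if it shares no
vertex with another marked edge and, for both $k=1$ and $k=2$, blocked paths carry
at most half of the total weight of $W_{f,k}$.

Condition on $f$ being marked. The first requirement fails with probability at most
$4\Delta q$. A path $P$ with $W_{f,k}(P)>0$ does not use $f$, so it is blocked with
probability at most $2rq$. By Markov's inequality, the second requirement fails with
probability at most $8rq\le2\Delta q$. Hence $f$ is successful with conditional
probability at least $1/2$, and the expected number of successful edges is at least
$n\Delta^{-8}/(24\Delta)\ge s$.

Fix an outcome with at least $s$ successful edges. Let $M$ consist of $s$ of them,
and let $A_1$ and $A_2$ be the sets of their tails and heads. To each unblocked path
$P$ that starts at the end of $f\in M$ in $A_k$, assign the weight $W_{f,k}(P)$.
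Give all other paths weight zero. Unblocked paths lie in $G-M$, and (F1)--(F3)
follow from~\eqref{eq:weights}, \eqref{eq:load}, and
$\Delta^{-9}/2\ge\Delta^{-10}$.\qed

\subsection{Proof of Lemma~\ref{lem:close}}

Consider first a single $b$-fan $W$ at $A$. There is at most one path of length $r$
from $a\in A$ to a vertex $z$. Write $W(a,z)$ for its weight, with $W(a,z)=0$ if
there is no such path. Set
\[
  K(a,a'):=\sum_zW(a,z)W(a',z)
  \qquad\text{and}\qquad
  w_i(a,u):=\sum_{P\colon P_0=a,\,P_i=u}W(P).
\]
We claim that
\begin{equation}\label{eq:l2}
  \sum_{a'\in A}K(a,a')^2\le\frac{\Delta^{11}}{b^2}
  \qquad\text{for every }a\in A.
\end{equation}

Suppose that $W(a,z)W(a',z)>0$. By the girth condition, the union of the two
corresponding paths is a tree. Both paths have length $r$ and end in $z$. So they
first meet in some vertex $u$, after the same number $i$ of steps, and coincide from
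there on. In particular, $u$ is the midpoint of a path of length $2i\le2r$ from $a$
to $a'$. As the girth exceeds $4r$, there is only one path of length at most $2r$
between $a$ and $a'$. Hence $i$ and $u$ depend on $a$ and $a'$, but not on $z$.

By (F1), it follows that $K(a,a')\le w_i(a,u)/b$ and $K(a,a')\le w_i(a',u)/b$. We
multiply these two bounds and use (F3) and then (F2) to obtain
\[
  \sum_{a'}K(a,a')^2
  \le\frac1{b^2}\sum_{i=0}^r\sum_uw_i(a,u)\sum_{a'}w_i(a',u)
  \le\frac{(r+1)\Delta^{10}}{b^2}.
\]
This proves~\eqref{eq:l2}.

Now let $W_1,K_1$ and $W_2,K_2$ belong to the two given fans. For elements
$h=(a_1,a_2)$ and $h'=(a_1',a_2')$ of $H$, put
$L(h,h'):=K_1(a_1,a_1')K_2(a_2,a_2')$. If $L(h,h')>0$, then $h$ and $h'$ are close.
By the Cauchy--Schwarz inequality and (F2),
\[
  \sum_{h,h'\in H}L(h,h')
  =\sum_{z_1,z_2\in[n]}
  \Biggl(\sum_{(a_1,a_2)\in H}W_1(a_1,z_1)W_2(a_2,z_2)\Biggr)^2
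  \ge\frac{|H|^2}{\Delta^{40}n^2}.
\]
On the other hand, \eqref{eq:l2} gives
\[
  \sum_{h,h'\in H}L(h,h')^2\le\frac{\Delta^{22}|H|}{(b_1b_2)^2}.
\]
For non-empty $H$, a second application of the Cauchy--Schwarz inequality shows that
at least $(\sum L)^2/\sum L^2$ pairs satisfy $L(h,h')>0$. This is the desired
bound.\qed

\subsection{Proof of Proposition~\ref{prop:count}}

Set $\kappa:=\Delta^{-108}\rho^gn^{-4}$. Consider triples $(F,A_1,A_2)$ in which
$F\in\cG(m-s)$ and $A_1,A_2$ are disjoint sets of $s$ vertices. Call such a triple
\emph{crowded} if every $H\subseteq A_1\times A_2$ contains at least $\kappa|H|^3$
ordered pairs of elements that are close in $F$.

Let $G\in\cG(m)$ and apply Lemma~\ref{lem:matching}. Since $4r\ge g-5$ and
$\rho<\Delta$, we have $(b_1b_2)^2\ge\Delta^{-6}\rho^g$. By Lemma~\ref{lem:close},
the triple $(G-M,A_1,A_2)$ is crowded. The graph $G$ is determined by this triple
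together with $M$, and the number of triples is at most
\begin{equation}\label{eq:triples}
  |\cG(m-s)|\left(\frac{\eu n}s\right)^{2s}\le|\cG(m-s)|\,\Delta^{21s}.
\end{equation}

Fix a crowded triple and a linear order on $A_1\times A_2$. We count the sets
$M\subseteq A_1\times A_2$ of size $s$ in which no two distinct elements are close,
using the algorithm of Kleitman and Winston~\cite{KleitmanWinston}. Put
\[
  R:=\max\left\{s,\frac{2\log^2n}{\kappa s}\right\}.
\]
Start with $H=A_1\times A_2$ and $T=\emptyset$. As long as $|H|>R$, select the first
element $h\in H$ among those that are close to the largest number of elements of $H$.
If $h\notin M$, remove $h$ from $H$. If $h\in M$, add $h$ to $T$ and remove from $H$
all elements close to $h$, including $h$ itself. At all times we have
$T\subseteq M\subseteq T\cup H$. A selected element lies in $M$ if and only if it lies
in the final set $T$, so this set determines the entire run.

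Because the triple is crowded, each addition to $T$ removes at least
$\kappa|H|^2\ge\kappa R|H|$ elements from $H$. Initially $|H|=s^2<n^2$, and therefore
\[
  |T|\le1+\frac{2\log n}{\kappa R}\le1+\frac s{\log n}.
\]
As $s\ge\sqrt n-1$, there are at most $n^{2+2s/\log n}\le\eu^{3s}$ possibilities for
$T$. Given $T$, the set $M\setminus T$ consists of at most $s$ elements of a known set
of size at most $R$, which leaves at most $(\eu R/s)^s$ possibilities. Finally,
$s\ge n/(2\Delta^{10})$ and $\log^2n\le\Delta$ yield
\[
  \frac{\eu^4R}s\le\Delta^{130}\max\{1,n^2\rho^{-g}\}.
\]
Together with~\eqref{eq:triples}, this proves the proposition.\qed

\section{Discussion and open problems}\label{sec:discussion}

For $g=\Theta(\log n)$, our answer to Question~\ref{question:main} stops at
$np=n^{o(1)}$. The reason is the factor $(2\Delta)^{m_0}$ in the proof of
Theorem~\ref{main3}, which has to be paid for by a small fraction of the edges. Some
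upper bound on $p$ is necessary, because the formula is false for $p=1$. We expect,
however, that a small power of $n$ does no harm.

\begin{conjecture}
For every $a>0$ there is a $\theta>0$ such that whp
$\ex(G(n,p),\lfloor a\log n\rfloor)=(\xi(\eu^{1/a})+o(1))n$ whenever
$\log^3n\le np\le n^\theta$.
\end{conjecture}

For superlogarithmic girth, Theorems~\ref{main1} and~\ref{main2} leave only the window
$\log(np)=\Theta(\log^2n/g)$. A full description of this window would include a
solution of the girth problem for graphs with $n+o(n)$ edges, but its lower end may be
accessible.

\begin{question}
Suppose that $g/\log n\to\infty$ and $np\ge\log^3n$. Does the formula of
Theorem~\ref{main1} remain valid for $\log(np)\le\theta\log^2n/g$, where $\theta>0$ is
a small constant?
\end{question}

We have evaluated $\xi$ only at the integers and at the numbers $2^{1/\ell}$. At these
points the bounds in~\eqref{eq:Lambda} are attained.

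\begin{problem}
Find $\xi(\rho)$ explicitly for all $\rho>1$.
\end{problem}

Theorem~\ref{main3} also applies to $G(n,c/n)$ for constant $c$. Here it need not be
sharp, since the host graph may be too sparse to contain the required lifts.

\begin{question}
Given $c>1$ and $a>0$, does $\ex(G(n,c/n),\lfloor a\log n\rfloor)/n$ converge in
probability, and what is the limit?
\end{question}

\end{document}
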